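# Sampling List Packings with Fewer Than $2\Delta$ Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A list packing splits lists of $q$ colors, one list for each vertex of a graph, into $q$ disjoint proper colorings. Camrud, Davies, Karduna and Lee gave an FPRAS for the number of list packings when $q\ge C\Delta^2$, where $\Delta$ is the maximum degree, and conjectured that $q\ge2\Delta$ suffices. We prove their conjecture for all but finitely many pairs $(\Delta,q)$. In fact, for large $q$ we only need $q\ge(2-\delta)\Delta$ for an absolute constant $\delta>0$, and the running time is also polynomial in $q$.

## 1 Introduction

A *$q$-list assignment* $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of $q$ colors. In list coloring we want a proper coloring that uses a color from each list. In list packing, introduced by Cambie, Cames van Batenburg, Davies and Kang [CCDK24], we want $q$ such colorings that together exhaust every list. Such a sequence of colorings is an *$L$-packing*. In graphs of maximum degree $\Delta$, Hall's theorem provides a packing when $q\ge2\Delta$, and it is now known that $\Delta+o(\Delta)$ colors are enough [Zha26].

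Approximate counting is by now well understood for ordinary colorings. Jerrum [Jer95] handled $q>2\Delta$ and Vigoda [Vig00] handled $q>11\Delta/6$. For large $\Delta$, spectral methods lowered the ratio to $1.741$ [LO26], to $1+1/e+o(1)$ [Yan26], and to $1+o(1)$ [BCF+26]. Mizgerd [Miz26] reached $q\ge\Delta+2$, and reports independent work of Shi and Shao.

For list packings, the best bound we know of in the literature is that of Camrud, Davies, Karduna and Lee [CDKL24]. They used path coupling to obtain an FPRAS for fixed $q\ge C\Delta^2$, and conjectured that an FPRAS exists whenever $q\ge2\Delta$.

The results for colorings do not carry over directly. A spin is now a perfect matching in a bipartite graph with $q$ vertices on each side and minimum degree at least $q-\Delta$. Near $q=2\Delta$ this graph can be tight for Hall's condition, and a single edge can have constant marginal probability. We show that such configurations contribute very little to the spectral gap calculation.

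## 2 Results

An FPRAS is a randomized algorithm that, with probability at least $3/4$, finds the answer to within a factor $e^{\pm\varepsilon}$ in time polynomial in the input size and $1/\varepsilon$.

**Theorem 2.1.** *There are absolute constants $\delta>0$ and $q_0$ with the following property. There is an FPRAS for the number of $L$-packings of $G$, where $G$ has $n$ vertices and maximum degree at most $\Delta$, and $L$ is a $q$-list assignment with*
$$q\ge\max\{q_0,\ (2-\delta)\Delta\}.$$
*Its running time is polynomial in $n$, $q$ and $1/\varepsilon$.*

This proves the conjecture of [CDKL24] except for the finitely many pairs with $2\Delta\le q<q_0$, which we do not settle.

We also obtain rapid mixing of the chain studied in [CDKL24]. This *heat-bath Glauber dynamics* picks a random vertex and resamples its spin conditionally on all other spins.

**Theorem 2.2.** *Under the same hypotheses, the heat-bath Glauber dynamics on $L$-packings is ergodic and has spectral gap at least $1/(nq^2)$. Hence $t_{\rm mix}(\varepsilon)=O\big(nq^2(nq\log q+\log(1/\varepsilon))\big)$.*

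For fixed $q$ this mixing time is $O(n^2)$, whereas [CDKL24] obtain $O(n\log n)$ in their smaller range.

## 3 Technical overview

We use the Bochner method [BCDP06], which bounds the spectral gap of a generator $\mathcal L$ by comparing $\|\mathcal Lf\|^2$ with $\langle f,\mathcal Lf\rangle$. It has recently been applied to colorings in [CL26, Haq26, LO26, Yan26]. We borrow the grouping of pairs of moves into rectangles from Haqi, rank-one projections from Li and Oveis Gharan, and the hidden hard-core model from Yang. To use these ideas for packings we need sharp estimates on random perfect matchings (Lemma 3.1) and a form of local uniformity (Lemma 3.2).

Put $\alpha=1/(2-\delta)$. Since $\Delta$ is only an upper bound on the degrees, we take $\Delta=\lfloor\alpha q\rfloor$. Absolute constants are chosen in the order $k_0,\eta,\zeta,\delta,q_0$, the first three in Section 5. We write $a\lesssim b$ if $a\le q^{o(1)}b$, and $O^*(b)$ for a quantity whose absolute value is $\lesssim b$. All estimates are uniform in $G$, $L$ and the functions involved.

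A *cell* of $v$ is an element $(i,c)$ of $[q]\times L(v)$, and a *line* is a row or column of this array. A packing is a family $\omega$ of bijections $\omega_v:[q]\to L(v)$, viewed as sets of cells, with $\omega_u\cap\omega_v=\emptyset$ whenever $u\sim v$. Let $\Omega$ be the set of packings. Expectations, norms and inner products refer to the uniform measure on $\Omega$. We write $\mathbb E_v$ for expectation conditional on all spins except $\omega_v$, and $Q_v=I-\mathbb E_v$.

The *availability matrix* $A_v=A_v(\omega)$ is the $0/1$ matrix with a one at each cell of $v$ held by no neighbor of $v$. Each line has at least $(1-\alpha)q$ ones. Given the other spins, $\omega_v$ is a uniform perfect matching of $A_v$.

Let $k=\lceil(\log\log q)^3\rceil$. A *move* at $v$ replaces $\omega_v$ by $\omega_v\circ\pi$, where $\pi\in S_q$ and $2\le|\operatorname{supp}\pi|\le k$. Its rate is $\kappa(\pi)=q^{1-|\operatorname{supp}\pi|}$, and it is *valid* if the result is a packing. Let $\nabla_{v,\pi}f$ be the resulting increment of $f$ if the move is valid, and $0$ otherwise. Define
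$$\mathcal L_vf=-\sum_\pi\kappa(\pi)\nabla_{v,\pi}f,\qquad \mathcal L=\sum_v\mathcal L_v,\qquad \mathcal E_v(f)=\langle f,\mathcal L_vf\rangle=\tfrac12\mathbb E\sum_\pi\kappa(\pi)(\nabla_{v,\pi}f)^2.$$
Counting permutations by the size of their support gives two facts that we use throughout.

- The moves at $v$ whose support contains $t\le3$ given rows have total rate at most $k^{t+1}q^{1-t}$.
- The moves at $v$ with support size at most $j$ that create a given cell have total rate at most $j^2/q$.

### 3.1 Dense perfect matchings

For an $m\times m$ zero-one matrix $A$, let $\beta(A)m^2$ be the least number of ones in a $\lceil m/2\rceil\times\lceil m/2\rceil$ submatrix. For $1\le\theta\le10$, call $A$ *$\theta$-dense* if $\beta(A)\ge\theta\eta$ and every line has at least $(\frac12-\frac{\eta}{100\theta})m$ ones. We choose $\delta$ so that $\alpha\le\frac12+\frac{\eta}{2000}$. Then $A_v$ is $\theta$-dense exactly when $\beta(A_v)\ge\theta\eta$.

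For a cell $z$ with $A_z=1$, let $X_z$ indicate that a uniform perfect matching of $A$ contains $z$. Put $p_z=\mathbb EX_z$ and $e_z=(X_z-p_z)/\sqrt{p_z}$. Let $\mathcal E_A$ be the Dirichlet form of the moves on perfect matchings of $A$. In this definition, and in the meaning of $\lesssim$ in the next lemma, $m$ replaces $q$.

**Lemma 3.1.** *Let $m$ be large and let $A$ be $1$-dense.*

**(a)** *There are positive $x_i,y_c$, unique up to reciprocal rescaling, such that $P_{ic}=x_iy_cA_{ic}$ is doubly stochastic. They satisfy $x_iy_c=\Theta(1/m)$. If another $1$-dense matrix differs from $A$ in $O(1)$ entries per line, then its scaling factors, suitably normalized, agree with these up to factors $1+O(1/m)$.*

**(b)** *$p_z=(1+o(1))P_z$ for every $z$.*

**(c)** *For every $f$, we have $\sum_z\langle e_z,f\rangle^2\le(1+\epsilon_m)\|f\|^2$, where $\epsilon_m=O(m^{-1/2}\log^4m)$.*

**(d)** *If $A$ is $3$-dense, then $\operatorname{Var}f\lesssim\mathcal E_A(f)$ for every $f$.*

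**(e)** *If $A$ is $4$-dense, there are couplings $\nu_z$ of a uniform perfect matching $\tau\not\ni z$ with a uniform perfect matching $\sigma\ni z$ such that, for every $f$,*
$$\sum_zp_z\,\mathbb E_{\nu_z}(f(\sigma)-f(\tau))^2\lesssim\mathcal E_A(f).$$

When $A=A_v$ we write $X_{vz},p_{vz},e_{vz}$, and set these to $0$ if $z$ is not an available cell of $v$.

### 3.2 Local uniformity and the hard-core model

For $1$-dense $A$, put $r(A)=\max\{x_{\max}/x_{\min},\,y_{\max}/y_{\min}\}$. In a given packing, call a vertex $v$

- *typical* if $A_v$ is $10$-dense and $r(A_v)\le8/3$;
- *good* if $A_v$ is $9$-dense and $r(A_v)\le2.7$.

By Lemma 3.1(a), a typical vertex is still good after any two spins are changed. Since $1\ge x_i(q-\Delta)y_{\min}$, for small $\delta$ and large $q$ a good vertex satisfies
$$\frac{p_{vz}}{1-p_{vz}}\le\frac{2.7+o(1)}{q-\Delta}\le\frac{2.71}{\Delta+1}.\tag{1}$$

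**Lemma 3.2.** *Suppose $\Omega\neq\emptyset$. For all vertices $u,v$, possibly equal, and all $g:\Omega\to\mathbb R$,*
$$\mathbb E\big[g^2\mathbf 1\{v\text{ is not typical}\}\big]\lesssim q^{-1/2}\Big(\|g\|^2+\sum_{w\ne u}\mathcal E_w(g)\Big).$$

The *hard-core model* with activities $\lambda_v$ gives an independent set $I$ probability proportional to $\prod_{v\in I}\lambda_v$. Its tree uniqueness threshold exceeds $e/\Delta$. Because $2.71<e$, the next statement is a special case of the spectral gap theorem of Chen, Feng, Yin and Zhang. See [Yan26] for its formulation with vertex-dependent activities.

**Theorem 3.3** ([CFYZ21])**.** *There is an absolute constant $C$ such that every hard-core model of maximum degree at most $\Delta$, with $\Delta\ge3$ and all activities at most $2.71/(\Delta+1)$, satisfies $\operatorname{Var}F\le C\sum_v\mathbb E\operatorname{Var}(F\mid I\setminus\{v\})$ for every $F$.*

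### 3.3 Organization

Section 4 deduces the main theorems from these statements. Section 5 proves Lemma 3.2, Section 6 proves Lemma 3.1, and Section 7 discusses what remains open.

## 4 Glauber dynamics for list packing

**Proposition 4.1.** *If $\Omega\ne\emptyset$, every nonzero eigenvalue of $\mathcal L$ is at least $q^{-o(1)}$.*

The proof occupies Sections 4.1–4.3. Fix $f:\Omega\to\mathbb R$ and put
$$\mathcal E_v=\mathcal E_v(f),\qquad\mathcal E=\sum_v\mathcal E_v,\qquad D=\sum_v\|\mathcal L_vf\|^2,\qquad \Gamma_v=\sum_\pi\kappa(\pi)(\nabla_{v,\pi}f)^2.$$

### 4.1 Expanding the square

Valid moves $\pi$ at $u$ and $\pi'$ at $v\ne u$ form a *rectangle* if performing both gives a packing. Define
$$H_{uv}=\tfrac14\,\mathbb E\sum_{\text{rectangles}}\kappa(\pi)\kappa(\pi')(\nabla_{u,\pi}\nabla_{v,\pi'}f)^2,\qquad H=\sum_{u\ne v}H_{uv}.$$
Sums over pairs of vertices are ordered. Let $J_{vz}=\sum\kappa(\pi)\nabla_{v,\pi}f$, summed over the moves that create $z$, and put $j_{vz}=\mathbb E_vJ_{vz}$. Reversibility gives $j_{vz}=\mathbb E_v[X_{vz}\mathcal L_vf]$. By Cauchy–Schwarz,
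$$\sum_zJ_{vz}^2\lesssim\Gamma_v/q.\tag{2}$$

Expand $\langle\mathcal L_uf,\mathcal L_vf\rangle$ over pairs of valid moves. The products $\nabla_{u,\pi}f\,\nabla_{v,\pi'}f$ at the four corners of a rectangle sum to the squared second difference, so rectangles contribute $H_{uv}$. The remaining pairs have $u\sim v$ and create a common cell. The sum $\sum_zJ_{uz}J_{vz}$ counts each such pair once per common cell.

To bound the overcount, consider two common cells $(i,c)$ and $(i',c')$. A move at $u$ creating both has at least three prescribed rows in its support, unless $\omega_u$ contains $(i,c')$ and $(i',c)$. This exception cannot hold at both $u$ and $v$. The rates of creating both cells at $u$ and at $v$ therefore have product $\lesssim q^{-3}$. By Cauchy–Schwarz, the total overcount is $O^*(q^{-3/2})(\Gamma_u+\Gamma_v)$. Hence
$$\|\mathcal Lf\|^2=D+H+\sum_{u\sim v}\sum_z\langle J_{uz},J_{vz}\rangle+O^*(q^{-1/2})\mathcal E.\tag{3}$$
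Together with (2), this gives
$$D+H\lesssim\|\mathcal Lf\|^2+\mathcal E.\tag{4}$$

A valid move at $u$ is invalidated by moves at a given neighbor at rate $\lesssim1/q$, and never by moves at a non-neighbor. So for $w\ne u$,
$$\sum_\pi\kappa(\pi)\,\mathcal E_w(\nabla_{u,\pi}f)\lesssim H_{uw}+\mathbf 1\{w\sim u\}\,\mathcal E_u/q.\tag{5}$$
Applying Lemma 3.2 to each $g=\nabla_{u,\pi}f$ now shows that, for all $u$ and $v$,
$$\mathbb E\big[\Gamma_u\mathbf 1\{v\text{ is not typical}\}\big]\lesssim q^{-1/2}\Big(\mathcal E_u+\sum_{w\neq u}H_{uw}\Big).\tag{6}$$

### 4.2 Separating the cells

Define
$$M_{vz}=\mathbf 1\{v\text{ is good}\}\;e_{vz}\,\mathbb E_v[e_{vz}\mathcal L_vf],\qquad M_z=\sum_vM_{vz}.$$
We compare the cross terms of $\sum_z\|M_z\|^2$ with those of (3).

**Lemma 4.2.** $\displaystyle\sum_{u\sim v}\sum_z\big(\langle M_{uz},M_{vz}\rangle-\langle J_{uz},J_{vz}\rangle\big)=O^*(q^{-1/2})(\mathcal E+H)$.

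*Proof.* If $z$ is available at both ends of an edge $uv$, then neither end holds it. So $M_{uz}M_{vz}=\mathbf 1\{u,v\text{ good}\}\,j_{uz}j_{vz}$.

Let $\mathcal G$ be the event that $u$ and $v$ are good in every packing that agrees with $\omega$ outside $\{u,v\}$. It does not depend on $\omega_u$ or $\omega_v$, and it holds if $u$ and $v$ are typical. By (2) and Jensen's inequality, its complement contributes $O^*(q^{-1})\mathbb E[(\Gamma_u+\Gamma_v)\mathbf 1_{\mathcal G^c}]$. By (6), these contributions sum to $O^*(q^{-1/2})(\mathcal E+H)$.

Now condition on spins outside $\{u,v\}$ for which $\mathcal G$ holds. We claim that every function $F$ satisfies
$$\mathcal E_v(\mathbb E_uF)\lesssim\mathcal E_v(F)+\|F\|^2/q.\tag{7}$$
Let $\tau,\tau'$ be values of $\omega_v$ related by a move, and let $\mathcal S,\mathcal S'$ be the corresponding sets of possible values of $\omega_u$. A member of $\mathcal S\setminus\mathcal S'$ contains one of the at most $k$ cells of $\tau'\setminus\tau$. So $|\mathcal S\setminus\mathcal S'|\lesssim|\mathcal S|/q$ by (1). The squared difference between the averages of $F(\cdot,\tau)$ over $\mathcal S$ and over $\mathcal S\cap\mathcal S'$ is therefore
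$$\lesssim\frac1{|\mathcal S|}\Big(q^{-1}\sum_{\sigma\in\mathcal S\setminus\mathcal S'}F(\sigma,\tau)^2+q^{-2}\sum_{\sigma\in\mathcal S}F(\sigma,\tau)^2\Big).$$
The moves at $v$ have total rate $\lesssim q$, and those excluding a given $\sigma$ have total rate $\lesssim1$. These differences, and the corresponding ones for $\tau'$, thus contribute $\lesssim\|F\|^2/q$ to the left side of (7). By Jensen's inequality, the difference of the two averages over $\mathcal S\cap\mathcal S'$ contributes $O(\mathcal E_v(F))$. This proves (7).

Cauchy–Schwarz and (5) give $\sum_z\mathcal E_v(J_{uz})\lesssim(H_{uv}+\mathcal E_u/q)/q$. By Lemma 3.1(d), (7) and (2), the same bound holds for $\sum_z\|Q_vJ_{uz}\|^2$ and for $\sum_z\|Q_vj_{uz}\|^2$. The analogous bounds hold with $u$ and $v$ exchanged. Finally,
$$\langle J_{uz},J_{vz}\rangle-\langle j_{uz},j_{vz}\rangle=\langle J_{uz},Q_uJ_{vz}\rangle+\langle Q_vj_{uz},J_{vz}\rangle.$$
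The sum over $z$ is therefore $O^*\big(q^{-3/2}(\mathcal E_u+\mathcal E_v)+q^{-1/2}H_{uv}\big)$. Average over the conditioning and sum over edges. ∎

**Lemma 4.3.** *If $u\neq v$ are not adjacent, then $\sum_z\langle M_{uz},M_{vz}\rangle\le(1+O^*(q^{-1/2}))H_{uv}$.*

*Proof.* Condition on the other spins. We may assume that $u$ and $v$ are good. Their spins are now independent. Let $z$ range over the cells available at both, and write $e_z=e_{uz}$, $e'_z=e_{vz}$ and $F=Q_uQ_vf$. Then $H_{uv}=\langle F,\mathcal L_u\mathcal L_vF\rangle$, and Lemma 3.1(d) gives $\|F\|^2+\mathcal E_u(F)\lesssim H_{uv}$.

Put $a_z=\langle e_z,\mathcal L_ue_z\rangle\lesssim1$. We first show that
$$\mathcal L_ue_z=a_ze_z+r_z\quad\text{with}\quad\|r_z\|\lesssim q^{-1/2}.$$
Let $d_z$ and $b_z$ be the total rates of valid moves at $u$ that remove and create $z$. Then $\mathcal L_uX_{uz}=d_zX_{uz}-b_z(1-X_{uz})$, where $b_z\lesssim1/q$ and $\mathbb E[d_z\mid z\in\omega_u]=a_z$. A move that keeps $z$ changes $d_z$ by $O^*(1/q)$, since it only affects moves involving both the row of $z$ and a changed row. Apply Lemma 3.1(d) to $A_u$ with the row and column of $z$ deleted. This gives $\operatorname{Var}(d_z\mid z\in\omega_u)\lesssim1/q$, and the bound on $r_z$ follows. Define $a'_z$ and $r'_z$ likewise at $v$.

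Let $t_z=\langle F,e_ze'_z\rangle$ and $\Sigma=\sum_za_za'_zt_z^2$. By Lemma 3.1(c),
$$\sum_zt_z^2\lesssim H_{uv},\qquad\sum_z\big(\langle F,r_ze'_z\rangle^2+\langle F,e_zr'_z\rangle^2\big)\lesssim H_{uv}/q.$$
Consequently
$$\sum_z\langle M_{uz},M_{vz}\rangle=\sum_z\langle F,(\mathcal L_ue_z)e'_z\rangle\langle F,e_z\mathcal L_ve'_z\rangle=\Sigma+O^*(q^{-1/2})H_{uv}.$$

To bound $\Sigma$, put $T=\sum_zt_ze_ze'_z$. Cauchy–Schwarz and (2), applied to $F$, give $\sum_z\langle F,(\mathcal L_ue_z)r'_z\rangle^2\lesssim\mathcal E_u(F)/q$. Hence
$$\langle F,\mathcal L_u\mathcal L_vT\rangle=\Sigma+O^*(q^{-1/2})H_{uv}.$$
For $z'\ne z$, the moves that remove $z$ and change the status of $z'$ have total rate $\lesssim1/q$. So the matrix $(\langle e_z,\mathcal L_ue_{z'}\rangle)$ has off-diagonal entries $O^*(1/q)$. Its absolute row sums are $\lesssim1$, since a move changes at most $2k$ cells. The same holds at $v$. The entrywise product of the two matrices thus has absolute off-diagonal row sums $\lesssim1/q$, and
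$$\langle T,\mathcal L_u\mathcal L_vT\rangle=\Sigma+O^*(q^{-1})H_{uv}.$$
Expanding $\langle F-T,\mathcal L_u\mathcal L_v(F-T)\rangle\ge0$ completes the proof. ∎

### 4.3 A hard-core model for each cell

The next lemma adapts the construction of Yang [Yan26].

**Lemma 4.4.** $\displaystyle\sum_z\langle f,M_z\rangle\lesssim\mathcal E^{1/2}\Big(\sum_z\|M_z\|^2\Big)^{1/2}$.

*Proof.* Fix $z$ and sample a uniform packing $\omega$. Let $I$ be the set of good vertices holding $z$, which is independent. For each $v\in I$ independently, draw $\tau_v\not\ni z$ conditionally on $\omega_v$ from the coupling $\nu_z$ for $A_v$. Put $\tau_v=\omega_v$ for all other $v$. Then $\tau$ is a packing, and $A_v(\tau)=A_v(\omega)$ whenever $v$ has no neighbor in $I$.

Let $U$ be the set of vertices $v$ that are good in $\tau$, have $z$ available in $\tau$, and satisfy $z\notin\tau_v$. Given $\tau$, the possible $\omega$ are obtained by choosing an independent set $I\subseteq U$ and, for each $v\in I$, a perfect matching $\omega_v\ni z$ of $A_v(\tau)$. The probability of such a choice is proportional to
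$$\prod_{v\in I}\lambda_v\,\nu_z(\omega_v\mid\tau_v),\qquad\text{where }\lambda_v=\frac{p_{vz}(\tau)}{1-p_{vz}(\tau)}.$$

Set $\sigma_v=\omega_v$ for $v\in I$, and draw $\sigma_v$ independently from $\nu_z(\cdot\mid\tau_v)$ for $v\in U\setminus I$. Given $\mathcal F_z=(\tau,\sigma)$, the set $I$ follows the hard-core model on $G[U]$ with activities $\lambda_v$, and $I$ determines $\omega$.

The term $M_{vz}$ vanishes unless $v\in U$ and $v$ has no neighbor in $I$. In that case, given $\mathcal F_z$ and $I\setminus\{v\}$, the vertex $v$ lies in $I$ with probability $p_{vz}$. Therefore $\mathbb E[M_z\mid\mathcal F_z]=0$, and
$$\langle f,M_z\rangle\le\|M_z\|\,\big(\mathbb E\operatorname{Var}(f\mid\mathcal F_z)\big)^{1/2}.$$

Suppose $v$ is good and $z$ is available at $v$ in $\omega$. Given the spins of $\omega$ outside $v$, the pair $(\tau_v,\sigma_v)$ has law $\nu_z$. So (1), Theorem 3.3 and Lemma 3.1(e) give
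$$\sum_z\mathbb E\operatorname{Var}(f\mid\mathcal F_z)\le C\sum_v\mathbb E\Big[\mathbf 1\{v\text{ good}\}\sum_zp_{vz}\,\mathbb E_{\nu_z}\big(f(\sigma_v)-f(\tau_v)\big)^2\Big]\lesssim\mathcal E,$$
where the other arguments of $f$ are the spins of $\omega$. Apply Cauchy–Schwarz to the sum over $z$. ∎

*Proof of Proposition 4.1.* Let $\mathcal Lf=\gamma f$ with $f\neq0$ and $0<\gamma\le1$. Then $\mathcal E>0$ and $\|\mathcal Lf\|^2=\gamma\mathcal E$, and (4) gives $D+H\lesssim\mathcal E$. By Lemma 3.1(c), the operator
$$R_vh=\mathbf 1\{v\text{ good}\}\Big((1+\epsilon_q)h-\sum_ze_{vz}\mathbb E_v[e_{vz}h]\Big)$$
is positive semidefinite with norm at most $2$. Put $S=\sum_v\langle\mathcal L_vf,R_v\mathcal L_vf\rangle\ge0$. Since $\mathbb E_ve_{vz}^2\le1$, we have $\sum_{v,z}\|M_{vz}\|^2\le(1+\epsilon_q)D-S$. Combining this with (3) and Lemmas 4.2 and 4.3 yields
$$S+\sum_z\|M_z\|^2\lesssim(\gamma+q^{-1/2})\,\mathcal E.\tag{8}$$

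On the other hand, (6) and the definition of $R_v$ give
$$(1-o(1))\mathcal E\le(1+\epsilon_q)\sum_v\langle f,\mathbf 1\{v\text{ good}\}\mathcal L_vf\rangle=\sum_z\langle f,M_z\rangle+\sum_v\langle Q_vf,R_v\mathcal L_vf\rangle.$$
The last sum is $\lesssim(\mathcal ES)^{1/2}$ by Cauchy–Schwarz and Lemma 3.1(d). Lemma 4.4 and (8) now give $\mathcal E\lesssim(\gamma+q^{-1/2})^{1/2}\mathcal E$. Hence $\gamma\ge q^{-o(1)}$. ∎

### 4.4 Ergodicity and counting

The ergodicity argument of [CDKL24] needs $q\ge2\Delta+2$. We instead deduce connectivity from the spectral gap of the graph with one edge removed.

**Lemma 4.5.** *The set $\Omega$ is nonempty and connected under moves. If $\Omega^-$ is the set of packings of $G-uv$ for an edge $uv$, then $|\Omega^-|=O(|\Omega|)$.*

*Proof.* We induct on the number of edges. If there are none, transpositions connect $\Omega$.

For $\omega\in\Omega^-$, let $A_u$ and $A_u^-$ be the availability matrices of $u$ in $G$ and in $G-uv$. They differ in at most one entry per line. If $A_u$ is $9$-dense, then $A_u^-$ has $O(1)$ times as many perfect matchings as $A_u$. To see this, delete the at most $q$ extra ones in turn; by Lemma 3.1(a,b), each deletion loses a fraction $O(1/q)$ of the matchings. By Lemma 3.2 with $g=1$, the matrix $A_u^-$ is $10$-dense for at least half of $\Omega^-$. Thus $|\Omega^-|=O(|\Omega|)$, and in particular $\Omega\ne\emptyset$.

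Let $\chi$ be the function of $\beta(A_u)$ that rises linearly from $0$ at $9\eta$ to $1$ at $10\eta$ and is constant beyond these points. If $\chi(\omega)>0$, the restriction of $\omega$ to $G-u$ extends to $G$. By Lemma 3.1(d), all its extensions lie in one component of $\Omega$. For a component $U$, define $F_U$ on $\Omega^-$ to be $\chi$ when that component is $U$, and $0$ otherwise. The functions $F_U$ have disjoint supports, and $|\operatorname{supp}F_U|=O(|U|)$.

Suppose $\omega,\omega'\in\Omega^-$ differ by a move at $w\ne u$ and both have $\chi>0$. The entrywise minimum of $A_u(\omega)$ and $A_u(\omega')$ is $8$-dense, so it has a perfect matching. Hence $\omega$ and $\omega'$ determine the same component. It follows that $F_U$ changes only under moves at neighbors of $u$ in $G$, and then by $O^*(q^{-2})$. These moves have total rate $\lesssim q^2$, so the Dirichlet form of $F_U$ on $\Omega^-$ is $\lesssim q^{-2}|U|/|\Omega^-|$.

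Lemma 3.2, applied in $G$ with $g=\mathbf 1_U$, shows that $F_U=1$ on at least half of $U$. If $\Omega$ has two components, choose $U$ so that $F_U$ is supported on at most half of $\Omega^-$. Then $\operatorname{Var}F_U\ge\frac12\mathbb EF_U^2\ge|U|/(4|\Omega^-|)$. Since $\Omega^-$ is connected, this contradicts Proposition 4.1 for $G-uv$. ∎

*Proof of Theorems 2.1 and 2.2.* Proposition 4.1 and Lemma 4.5 give, for every $f$,
$$\operatorname{Var}f\lesssim\sum_v\mathcal E_v(f)\le2kq\sum_v\|Q_vf\|^2.$$
So the heat-bath dynamics has spectral gap at least $q^{-1-o(1)}/n$. It has no negative eigenvalues and $|\Omega|\le(q!)^n$, which gives Theorem 2.2.

For the algorithm, use the lazy chain $I-\mathcal L/(2kqn)$. Its gap is also at least $q^{-1-o(1)}/n$, and a step takes time polynomial in $n$ and $q$. Add the edges of $G$ one at a time, and let $\Omega_0\supseteq\Omega_1\supseteq\cdots$ be the resulting sets of packings. We have $|\Omega_0|=(q!)^n$, and each ratio $|\Omega_i|/|\Omega_{i-1}|$ is at least an absolute positive constant. Polynomially many almost uniform samples from $\Omega_{i-1}$ estimate this ratio to inverse-polynomial relative accuracy, and supply a starting state in $\Omega_i$. The product of the estimates gives an FPRAS, as in [Jer95]. ∎

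## 5 Local uniformity

We prove Lemma 3.2. Fix $u$ and $g$, and put $\mathcal N=\|g\|^2+\sum_{w\ne u}\mathcal E_w(g)$. Local uniformity for colorings goes back to Dyer and Frieze [DF03]. Our use of reversibility is in the spirit of Chatterjee's method of exchangeable pairs [Cha07].

### 5.1 Density

**Lemma 5.1.** *For every $v$, we have $\mathbb E[g^2\mathbf 1\{A_v\text{ is not }10\text{-dense}\}]\lesssim q^{-1/2}\mathcal N$.*

*Proof.* Let $\mathcal K=\sum\kappa(\pi)\nabla_{w,\pi}$, summed over $w\in N(v)\setminus\{u\}$ and $|\operatorname{supp}\pi|\le k_0$. For a $\lceil q/2\rceil\times\lceil q/2\rceil$ subarray $B$, let $a_B$ count the ones of $A_v$ in $B$. We claim that, for suitable $k_0$ and $\eta\le10^{-4}$,
$$a_B\le12\eta q^2\quad\Longrightarrow\quad\mathcal Ka_B\ge k_0^{-k_0}q^2/20.\tag{9}$$

The number of cells of $B$ held by exactly one neighbor of $v$ is at least $2(|B|-a_B)-\Delta\lceil q/2\rceil\ge0.24q^2$. Each neighbor holds at most $\lceil q/2\rceil$ of them. So at least $q/4$ neighbors $w\ne u$ hold at least $0.4q$ each. Fix such a $w$, and call the rows of these cells *special*.

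Form a digraph on $[q]$ with an arc $i\to j$ when $i\ne j$ and $(i,\omega_w(j))$ is available at $w$. Its in-degrees and out-degrees are at least $0.49q$, and its directed cycles are valid moves. If $k_0$ is a large absolute constant, then with probability at least $1/2$ a random $k_0$-set contains at least $0.3k_0$ special rows and induces in-degrees and out-degrees at least $0.45k_0$.

Such an induced digraph is either strongly connected, or has distinct source and sink components, each of size at least $0.45k_0$. In both cases some special row lies on a cycle. A given $j$-cycle lies in the random set with probability at most $(k_0/q)^j$. Hence the cycles of length at most $k_0$ through special rows have total rate at least $k_0^{-k_0}q/2$.

Each of these moves frees a cell of $B$, so cells of $B$ become available at rate at least $k_0^{-k_0}q^2/8$. They become unavailable at rate at most $a_B\Delta k_0^2/q\le12\eta k_0^2q^2$. Taking $\eta$ small proves (9).

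Let $\chi$ be the function of $\beta(A_v)$ that falls linearly from $1$ at $10\eta$ to $0$ at $11\eta$ and is constant beyond these points. Define
$$\Theta_B=\chi\,\frac{\exp(-a_B/\sqrt q)}{\sum_{B'}\exp(-a_{B'}/\sqrt q)}.$$
The subarrays with $a_B>12\eta q^2$ have total weight at most $\chi4^qe^{-\eta q^{3/2}}$, and $|\mathcal Ka_B|=O(q^2)$ for every $B$. So (9) gives $\chi q^2\lesssim\sum_B\Theta_B\mathcal Ka_B$.

A move in $\mathcal K$ changes each $a_B$ by $O(1)$, and changes the vector $(\Theta_B)$ by $O(q^{-1/2})$ in $\ell^1$. These moves have total rate $O(q^2)$. By reversibility and Cauchy–Schwarz,
$$q^2\,\mathbb E[\chi g^2]\lesssim-\tfrac12\mathbb E\sum_{w,\pi}\kappa(\pi)\sum_B\nabla_{w,\pi}(g^2\Theta_B)\,\nabla_{w,\pi}a_B\lesssim q\|g\|\sqrt{\mathcal N}+q^{3/2}\|g\|^2.\qquad∎$$

### 5.2 The scaling ratio

By Lemma 3.1(a), there is a constant $r_{\max}\ge3$ such that $r(A)\le r_{\max}$ for all $1$-dense $A$. We lower this bound in small steps. For $r>1$ put
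$$\varphi(x)=\frac{rx}{rx+(1-\alpha-x)_+}.$$

**Lemma 5.2.** *There is $\zeta\in(0,1/10)$ such that the following holds whenever $8/3\le r\le r_{\max}$, $r-2\zeta\le\rho\le r_{\max}$, $\frac12\le\alpha\le\frac12+\zeta$ and $a,h\in[0,1]$:*
$$\rho\big(1-\alpha+(\rho-1)a\big)\le1+(\rho-1)h+\zeta\quad\Longrightarrow\quad2(h-a)\ge\alpha\big(\varphi(h)+\varphi(a)\big)+\zeta.$$

*Proof.* By compactness it suffices to prove a strict conclusion when $\zeta=0$. Then $\alpha=1/2$, and the hypothesis gives
$$h\ge\rho a+\frac{\rho-2}{2(\rho-1)}\ge h_0:=ra+\frac{r-2}{2(r-1)}.$$
We must show that $4h-\varphi(h)>4a+\varphi(a)$. The left side is convex in $h$ and vanishes at $0$, so it suffices to treat $h=h_0$.

Put $s=r-1$ and $t=2rsa$. Then $\varphi(a)\le\frac{rt}{s(r+t)}$ and $1-\varphi(h_0)=\frac{(1-t)_+}{s(s+t)}$, so
$$s\big(4h_0-\varphi(h_0)-4a-\varphi(a)\big)\ge\frac{2st}r+s-2+\frac{(1-t)_+}{s+t}-\frac{rt}{r+t}.$$
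The right side is increasing in $t$ for $t\ge1$. For $t\le1$ it is at least
$$\Big(1-\frac2r\Big)t+r-3+\frac{1-t}r+\frac{t^2}{r+1}.$$
This increases with $r$, and at $r=8/3$ it equals $\frac1{24}-\frac t8+\frac{3t^2}{11}>0$. ∎

We choose $\delta$ small enough that $\alpha\le\frac12+\zeta$.

*Proof of Lemma 3.2.* Let $\mathcal B_v(r)$ be the event that $A_v$ is not $10$-dense or $r(A_v)>r$. We show that for $8/3\le r\le r_{\max}$,
$$\mathbb E[g^2\mathbf 1_{\mathcal B_v(r-\zeta)}]\lesssim q^{-1/2}\mathcal N+\max_w\mathbb E[g^2\mathbf 1_{\mathcal B_w(r)}].\tag{10}$$
Lemma 5.1 handles $\mathcal B_w(r_{\max})$, so a bounded number of applications of (10) proves the lemma.

*Choosing a line.* Write $\rho=r(A_v)$. Let $\chi$ be the product of two piecewise linear cutoffs with values in $[0,1]$. The first rises from $0$ to $1$ as $\beta(A_v)$ goes from $9\eta$ to $10\eta$. The second rises from $0$ to $1$ as $\rho$ goes from $r-2\zeta$ to $r-\zeta$. The following quantities are needed only where $\chi>0$.

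For a row $b=i$, set
$$s_b=\frac{x_i}{x_{\min}},\qquad t_{bz}=\frac{y_c/y_{\min}-1}{\rho-1}\in[0,1]\quad\text{for }z=(i,c).$$
For columns, exchange the roles of $x$ and $y$. Then $\max_bs_b=\rho$. Put
$$\Theta_b=\chi\,s_b^{\sqrt q}\Big/\sum_{b'}s_{b'}^{\sqrt q}.$$
Call $b$ *extreme* if $s_b\ge(1-q^{-1/4})\rho$. The other lines have total weight $o(1)\chi$. By Lemma 3.1(a), changing one spin changes the products $\Theta_bt_{bz}$ by amounts $d_{bz}$ satisfying
$$\sum_b\max_z|d_{bz}|=O(q^{-1/2}).\tag{11}$$

*Imbalance on an extreme line.* Let $hq=\sum_{z\in b}t_{bz}$, and let $aq$ be the same sum over available cells only. If $b$ is row $i$, then
$$s_b\le\frac{\sum_cy_c}{\sum_c(A_v)_{ic}\,y_c}\le\frac{1+(\rho-1)h}{1-\alpha+(\rho-1)a},$$
and the same bound holds for columns. So extreme lines satisfy the hypothesis of Lemma 5.2.

Let $U$ be the set of $w\in N(v)\setminus\{u\}$ for which $\mathcal B_w(r)$ does not occur. Let $Z_{wz}$ indicate that no neighbor of $v$ other than $w$ holds $z$. Define
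$$\xi_{bw}=\sum_{z\in b}t_{bz}(1+Z_{wz})(X_{wz}-p_{wz})\in[-2,2].$$
Every cell unavailable at $v$ has $\sum_{w\in N(v)}(1+Z_{wz})X_{wz}\ge2$. So the terms involving $X$, summed over $w\in U$, total at least $2(h-a)q-2|N(v)\setminus U|$.

Now let $w\in U$. Each line of $A_w$ has at least $(1-\alpha)q$ ones, and their scaled values lie within a factor $r$ of each other. By Lemma 3.1(b), any weights $t_z\in[0,1]$ on $b$ with sum at most $xq$ therefore satisfy $\sum_zt_zp_{wz}\le\varphi(x)+o(1)$. As $\sum_zt_{bz}Z_{wz}\le aq+1$, the terms of $\xi_{bw}$ involving $p$ total at most $\varphi(h)+\varphi(a)+o(1)$ in absolute value. Lemma 5.2 gives, for extreme $b$,
$$\sum_{w\in U}\xi_{bw}\ge\zeta q/2-2|N(v)\setminus U|.$$
Hence the functions $Y_w=\mathbf 1\{w\in U\}\sum_b\Theta_b\xi_{bw}$ satisfy
$$\sum_{w\in N(v)}Y_w\ge\zeta q\chi/4-2|N(v)\setminus U|.\tag{12}$$

*Averaging.* Neither $Z_{wz}$ nor the event $w\in U$ depends on $\omega_w$. If the products $\Theta_bt_{bz}$ were also held fixed as $\omega_w$ varies, $Y_w$ would have conditional mean zero. So (11) gives $|\mathbb E_wY_w|=O(q^{-1/2})$. Using $|Y_w|\le2$ and Lemma 3.1(d),
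$$\mathbb E[g^2Y_w]\le O(q^{-1/2})\|g\|^2+4\,\mathbb E\big[\mathbf 1\{w\in U\}\,|g^2-(\mathbb E_wg)^2|\big]\lesssim q^{-1/2}\|g\|^2+\|g\|\,\mathcal E_w(g)^{1/2}.$$
The sum over $w\in N(v)\setminus\{u\}$ is $\lesssim q^{1/2}\mathcal N$. Together with (12), this bounds $\mathbb E[\chi g^2]$ by the right side of (10). On $\mathcal B_v(r-\zeta)$, either $\chi=1$ or $A_v$ is not $10$-dense, so Lemma 5.1 completes the proof of (10). ∎

## 6 Perfect matchings of dense matrices

In this section we prove Lemma 3.1, without using Sections 4 and 5.

### 6.1 Scaling

*Proof of (a).* Put $\epsilon=\eta/100$. By padding to size $\lceil m/2\rceil$, every submatrix with both sides at least $(\frac12-5\epsilon)m$ has at least $\eta m^2/2$ ones. A nonempty zero submatrix has both sides at most $(\frac12+\epsilon)m$, so its sides must sum to less than $m$. Thus $A$ is fully indecomposable. By the Sinkhorn–Knopp theorem [SK67], such a matrix has a doubly stochastic scaling, with factors unique up to reciprocal rescaling.

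Let $R$ and $C$ consist of the $\lceil(\frac12-\epsilon)m\rceil$ rows and columns with the smallest factors. Put $M=x(R)y(C)$, where $x(R)=\sum_{i\in R}x_i$ and likewise for $y$. The line sums give $x_iy(C)\le1$ and $x(R)y_c\le1$ for all $i,c$. Hence $x_iy_c\le1/M$.

Suppose $M<\epsilon m$. Then $P$ has mass at least $(\frac12-2\epsilon)m$ on $R\times C^c$. So the numbers $x(R)y_c\le1$ for $c\notin C$ sum to at least $(\frac12-2\epsilon)m$. There are at most $(\frac12+\epsilon)m$ of them, so at least $(\frac12-5\epsilon)m$ are at least $1/2$. The same holds for the numbers $x_iy(C)$. On the resulting submatrix $x_iy_c\ge1/(4M)$. This gives $m\ge\eta m^2/(8M)$, a contradiction.

Therefore $x_iy_c\le1/(\epsilon m)$. It follows that $x_iy_c\ge1/(\sum_jx_j\sum_dy_d)\ge\epsilon/m$.

For stability, write the new factors as $x_ie^{s_i}$ and $y_ce^{-t_c}$, so that $s_i-t_c=O(1)$. Every line sum of $P_{ic}(e^{s_i-t_c}-1)$ is $O(1/m)$. Write these entries as $b_{ic}(s_i-t_c)$ with $b_{ic}=\Theta(A_{ic}/m)$, and consider the random walk on rows and columns with conductances $b_{ic}$. The function $(s,t)$ is within $O(1/m)$ of its one-step average.

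Each row is joined to each column by at least $\eta m^2/2$ walks of length three. So the corresponding three-step transition probabilities are at least a constant times $1/m$. The oscillation of $s$ is therefore at most $O(1/m)$ plus a constant less than $1$ times the oscillation of $t$, and vice versa. Both oscillations are $O(1/m)$, and so is every $s_i-t_c$. ∎

### 6.2 Switching along long cycles

Let $\ell=\lceil\log^2m\rceil$. For a perfect matching $\sigma$, the matrix $W(i,j)=P_{i,\sigma(j)}$ is doubly stochastic, with entries $O(1/m)$. By density, every entry of $W^3$ is at least a constant times $1/m$. Hence, for $t\ge\ell/3$, the entries of $W^t$ equal $1/m$ up to a *negligible* error, meaning one smaller than any fixed power of $1/m$.

Give a closed walk $w=(i_1,\dots,i_\ell)$ the weight $\operatorname{wt}(w)=\prod_tW(i_t,i_{t+1})$. Call it *simple* if its rows are distinct. A simple walk of positive weight gives a perfect matching $\sigma^w$, obtained by setting $\sigma^w(i_t)=\sigma(i_{t+1})$. Perform this switch at rate $(m/\ell)\operatorname{wt}(w)$. The reverse switch uses the same rows and columns, so it has the same weight. This process is therefore reversible for the uniform measure.

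For $i\ne j$, the closed walks starting with $(i,j)$ have total weight $W(i,j)W^{\ell-1}(j,i)$. Non-simple walks make up a fraction $O(\ell^2/m)$ of this. Indeed, choose two coinciding positions and remove the loop between them, which has total weight $O(1/m)$. The walks starting with $(i,i)$ have total weight $O(m^{-2})$. It follows that from every $\sigma$,
$$\begin{aligned}&\text{each }z\in\sigma\text{ is removed at rate }1+O(\ell^2/m),\\&\text{each }z\notin\sigma\text{ is created at rate }P_z\big(1+O(\ell^2/m)\big).\end{aligned}\tag{13}$$

*Proof of (b).* Balancing the two flows in (13) gives $p_z=P_z(1+O(\ell^2/m))$. ∎

*Proof of (c).* By duality and the preceding estimate, it suffices to show that $\phi=\sum_za_zX_z$ satisfies
$$\operatorname{Var}\phi\le\big(1+O(\ell^2/\sqrt m)\big)N^2,\qquad\text{where }N^2=\sum_zP_za_z^2.$$
Subtracting row and column functions from $a$ changes $\phi$ by a constant. Choosing them to minimize $N$, we may assume that every line sum of $(P_za_z)$ is zero.

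Let $\mathcal D$ be the positive semidefinite generator of the switching process. By (13),
$$|\mathcal D\phi-\phi|\le O(\ell^2/m)\Big(\sum_{z\in\sigma}|a_z|+\sum_zP_z|a_z|\Big),\qquad\text{so}\qquad\|\mathcal D\phi-\phi\|=O(\ell^2/\sqrt m)N.$$
For a walk $w$, put $a_t^+=a_{i_t,\sigma(i_{t+1})}$ and $a^-_t=a_{i_t,\sigma(i_t)}$. Reversing a switch exchanges $\sum_ta_t^+$ and $\sum_ta_t^-$. Hence
$$\langle\phi,\mathcal D\phi\rangle=\frac m\ell\,\mathbb E\sum_{w\text{ simple}}\operatorname{wt}(w)\sum_{s,t}a_t^+(a_s^+-a_s^-).$$
Including the non-simple walks changes this by $O(\ell^3/m)N^2$. This follows by bounding each product by a sum of squares and using the weight estimates above.

With all closed walks included, the terms $(a_t^+)^2$ contribute $(1+O(1/m))N^2$ in total. In every other product, one of the two arcs between the factors has length at least $\ell/3$. Replace the corresponding power of $W$ by the constant $1/m$, at a cost that is a negligible multiple of $N^2$. One endpoint of the edge carrying $a_t^+$ is then summed freely. That sum is a line sum of $(P_za_z)$, so it vanishes.

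Thus $\langle\phi,\mathcal D\phi\rangle=(1+O(\ell^3/m))N^2$. The identity $\operatorname{Var}\phi=\langle\phi,\mathcal D\phi\rangle+\operatorname{Cov}(\phi,\phi-\mathcal D\phi)$ and Cauchy–Schwarz finish the proof. ∎

### 6.3 Random submatrices

**Lemma 6.1.** *Let $A$ be $\theta$-dense with $\theta\ge2$, let $\sigma$ be a perfect matching, and let $S$ be a uniformly random set of $s$ rows. Then $A[S,\sigma(S)]$ is $(\theta-1)$-dense, except with probability exponentially small in $s$.*

*Proof.* Hoeffding's inequality handles the line sums. For the submatrix condition, identify columns with rows using $\sigma$ and fix a small constant $\epsilon>0$. The weak regularity lemma [FK99] writes $A=A'+B$, where $A'$ is constant on the blocks of a partition into $O_\epsilon(1)$ parts, and $B$ has entries in $[-1,1]$ and normalized cut norm at most $\epsilon$.

For such matrices, the cut norm and the four-cycle density satisfy the standard inequalities $\|B\|_\square^4\le t(C_4,B)\le4\|B\|_\square$. By the bounded differences inequality, $S$ preserves both $t(C_4,B)$ and the proportions of the parts to any fixed accuracy, except with exponentially small probability. In that case $\beta(A[S,\sigma(S)])\ge\beta(A)-O(\epsilon^{1/4})$, which suffices. ∎

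Write $f_S$ and $\operatorname{Var}_Sf$ for the mean and variance of $f$ given $\sigma$ outside $S$. Suppose an event $\mathcal X$ depends only on $S$ and on $\sigma$ outside $S$, and has probability at most $p$ for each fixed $\sigma$. Then
$$\mathbb E[\mathbf 1_{\mathcal X}\operatorname{Var}_Sf]\le\mathbb E[\mathbf 1_{\mathcal X}(f-\mathbb Ef)^2]\le p\operatorname{Var}f.\tag{14}$$

*Proof of (d).* We use a local-to-global recursion, as in [ALO20]. Let $V_s=\mathbb E\operatorname{Var}_Sf$ for a random $s$-set $S$, and put $s_1=\lceil\log^2m\rceil$.

Note that $\operatorname{Var}\mathbb E[f\mid\sigma(i)]=\sum_c\langle f,e_{ic}\rangle^2$. By (c), revealing a random row in a $1$-dense $s\times s$ matrix therefore removes, on average, at most a fraction $(1+\epsilon_s)/s$ of the variance. By Lemma 6.1 and (14), for $s>s_1$,
$$V_{s-1}\ge\Big(1-\frac{1+\epsilon_s}s\Big)V_s-m^{-3}\operatorname{Var}f.$$
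We have $V_m=\operatorname{Var}f$ and $\sum_s\epsilon_s/s<\infty$. Iterating, and using (14) once more, gives
$$\operatorname{Var}f\le O(m/s_1)\,\mathbb E\big[\mathbf 1\{A[S,\sigma(S)]\text{ is }2\text{-dense}\}\operatorname{Var}_Sf\big],\qquad|S|=s_1.$$
Repeating the recursion inside each $2$-dense submatrix gives $\operatorname{Var}f\le O(m/s_2)V_{s_2}$, where $s_2=\lceil\log^2s_1\rceil\le(\log\log m)^3$.

Any two matchings that differ only within $s_2$ rows are related by a move. Hence
$$V_{s_2}\le\tfrac12\mathbb E\sum_{|\operatorname{supp}\pi|\le s_2}(s_2/m)^{|\operatorname{supp}\pi|}(\nabla_\pi f)^2\le s_2^{s_2}\,\mathcal E_A(f)/m.$$
Since $s_2^{s_2}=m^{o(1)}$, the result follows. ∎

*Proof of (e).* Take the stationary flow of the switching process from matchings without $z$ to matchings with $z$, and divide it by $p_z$. By (13), its marginals agree pointwise with the two required distributions up to factors $1+O(\ell^2/m)$. Scale it down by a factor $1-O(\ell^2/m)$ so that the marginals are dominated by those distributions. Couple the remaining mass arbitrarily to obtain $\nu_z$.

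We may assume $\mathbb Ef=0$. The remaining mass contributes at most
$$O(\ell^2/m)\sum_zp_z\big(\mathbb E[f^2\mid X_z=0]+\mathbb E[f^2\mid X_z=1]\big)=O(\ell^2)\operatorname{Var}f\lesssim\mathcal E_A(f).$$
A switch creates $\ell$ cells, so the flow contributes at most $m\Xi$, where
$$\Xi=\mathbb E\sum_{w\text{ simple}}\operatorname{wt}(w)\big(f(\sigma^w)-f(\sigma)\big)^2.$$

To bound $\Xi$, put $s=\ell^4$ and enlarge the row set of $w$ to a random $s$-set $S$. The value of $f_S$ is the same at $\sigma$ and $\sigma^w$. Also, a uniform $s$-set contains $\ell$ given rows with probability at least $\frac12(s/m)^\ell$. By reversibility,
$$\Xi\le8\,\mathbb E\Big[\operatorname{tr}\big((\tfrac msW[S,S])^\ell\big)\,(f-f_S)^2\Big],$$
where $S$ is now uniform and independent of $\sigma$.

By Hoeffding's inequality and Lemma 6.1, except with probability exponentially small in $\ell^2$, all row sums of $\frac msW[S,S]$ are at most $1+1/\ell$ and $A[S,\sigma(S)]$ is $3$-dense. These conditions depend only on the sets $S$ and $\sigma(S)$. The trace is always at most $e^{O(\ell)}$, so by (14) the exceptional sets contribute a negligible multiple of $\operatorname{Var}f$.

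For the other sets the trace is $O(s)$, and (d) bounds $\operatorname{Var}_Sf$ by $s$ times the Dirichlet form of the submatrix. That form has average at most $(s/m)\mathcal E_A(f)$, because $s^{1-j}(s/m)^j=(s/m)m^{1-j}$. Therefore $\Xi\lesssim\mathcal E_A(f)/m$, as required. ∎

## 7 Concluding remarks

Spectral independence arguments usually prove rapid mixing under every feasible assignment of spins to a subset of the vertices. Just below $2\Delta$, such conditioning makes list packing intractable: for $\Delta\ge8$ and $q=2\Delta-11$, it is NP-hard to decide whether a partial packing extends.

To see this, put $a=\Delta-7$ and split the rows into sets $R_1,R_2,R_3$ of sizes $a,3,a$. Take a graph of maximum degree $4$. Give each vertex a list $C_1\cup C_2\cup C_3$, where $C_2=\{1,2,3\}$ and $C_1,C_3$ each consist of $a$ private colors. The cells in $R_1\times(C_2\cup C_3)$ and $R_2\times C_3$ split into $a+3=\Delta-4$ matchings. So they can be blocked by $\Delta-4$ leaves with prescribed spins, whose lists are completed with fresh colors. This forces $R_2$ to be matched with $C_2$. An extension then exists exactly when the original graph is $3$-colorable, which is NP-hard to decide [GJS76]. For large $\Delta$, Theorem 2.1 nevertheless counts the unconditioned packings at these parameters.

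Our $\delta$ is very small and our $q_0$ is very large. The remaining cases of the conjecture of [CDKL24] seem to need a non-asymptotic argument. We also do not know whether $(1+o(1))\Delta$ colors suffice for an FPRAS, as they do for colorings.
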